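\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts,mathtools}
\usepackage[utf8]{inputenc}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
    \newtheorem{thm}{Theorem}[section]
    \newtheorem{lem}[thm]{Lemma}
    \newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pone}{\mathbb{P}^1}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\pa}[1]{\left(#1\right)}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Families of punctured Riemann surfaces in $\C^3$]{Universal families of punctured Riemann surfaces and their embeddings in three-space}
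\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $V(g,n)\to T(g,n)$ be the universal family of Riemann surfaces of genus $g$ with $n\geq 1$ punctures
over Teichm\"uller space. We prove that there is a holomorphic map $V(g,n)\to\C^3$ which embeds every fibre properly;
the target dimensions known before depend on $g$ and $n$. The first component of our map is itself proper on every fibre,
and among such maps the dimension $3$ is optimal for $g\geq 2$. We also
construct a holomorphic map $V(g,n)\to\C^2$ which is a proper algebraic immersion on every fibre.
\end{abstract}

\maketitle

\section{Introduction}
Every open Riemann surface is biholomorphic to a closed complex curve in $\C^3$. This is the one-dimensional case of the
embedding theorem of Remmert, Narasimhan \cite{Narasimhan} and Bishop \cite{Bishop}.

Riemann surfaces of finite type vary in holomorphic families. For $n\geq 1$ and $2g+n\geq 3$, the surfaces of genus $g$
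with $n$ punctures are the fibres of the universal family
\[
 \pi\colon V(g,n)\to T(g,n)
\]
over Teichm\"uller space. One would like to embed all of them at once, by a map which is holomorphic also in the
moduli. For $(g,n)=(1,1)$ the Weierstrass functions $(\wp,\wp')$ provide such a map. The general case was taken up recently by
Forstneri\v{c} \cite{ForstnericUniversal}, who obtained the following result; the proof of the second assertion is credited there to Yiran Lin.

\begin{thm}
 \label{thm:Forstneric}
 The manifold $V(g,n)$ is Stein. For some $N$ there is a holomorphic map $V(g,n)\to\C^N$ which restricts
 to a proper algebraic embedding on every fibre.
\end{thm}

This leaves open the question whether the three functions which suffice for one surface also suffice for the family, and even whether
$N$ can be bounded independently of $g$ and $n$. The usual methods pay for every parameter. Pairs of points
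in a common fibre form a manifold of dimension $3g-1+n$, so a general position argument needs $N\geq 3g+n$. The theorem of Eliashberg and Gromov
\cite{EliashbergGromov} and Sch\"urmann \cite{Schurmann}, applied to the total space as in \cite{ForstnericUniversal}, also gives a dimension
which is linear in $g$ and $n$.

Targets of fixed dimension have been obtained when the dependence on the parameter is only required to be continuous. Drinovec Drnov\v{s}ek and
Forstneri\v{c} \cite{DrinovecForstneric} construct continuous families of proper holomorphic maps to $\C^2$, and Alarc\'on and Forstneri\v{c}
\cite{AlarconForstneric} construct continuous families of proper immersions. The passage from immersions to embeddings is among the open problems discussed in \cite{AlarconForstneric}.

We show that three functions suffice. The result holds for all families of punctured Riemann surfaces over a Stein manifold which are
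\emph{smoothly trivial}, in the sense of subsection \ref{subsec:families}; the universal family is one of them.

\begin{thm}
\label{thm:main}
Let $\pi\colon X\to B$ be a smoothly trivial family of punctured Riemann surfaces over a Stein manifold $B$ of any dimension.
There is a holomorphic map $F=(x,y,z)\colon X\to\C^3$ such that
\[
 (\pi,F)\colon X\to B\times\C^3
\]
is a proper holomorphic embedding, and such that $x$ is a proper algebraic function on every fibre.
\end{thm}

As a consequence, all surfaces of type $(g,n)$ are described by a single pair of equations.

\begin{cor}
\label{cor:equations}
The family $V(g,n)$ is isomorphic over $T(g,n)$ to a closed submanifold of $T(g,n)\times\C^3$ whose ideal sheaf is generated
by two global holomorphic functions.
\end{cor}

The outline of the proof is that of Eliashberg and Gromov \cite{EliashbergGromov}: one first maps $X$ with finite fibres to a manifold of the same dimension,
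and then separates the points of these fibres by means of Gromov's Oka principle. The Oka principle needs a continuous solution to start from.
In \cite{EliashbergGromov,Schurmann} this comes from obstruction theory, and that is where the dimension of the source enters. Our main
step is to replace obstruction theory by a convexity argument (subsection \ref{subsec:convex}), in which the dimension plays no role.

Our second result describes what happens one dimension lower.

\begin{thm}
 \label{thm:plane}
 \leavevmode
 \begin{enumerate}
  \item For every family as in theorem \ref{thm:main} there is a holomorphic map $X\to\C^2$ which is a proper algebraic immersion on every fibre.
  \item If $g\geq 2$ and $n\geq1$, some fibres of $V(g,n)$ admit no holomorphic embedding $(x,y)$ in $\C^2$ with $x$ proper. Hence
  theorem \ref{thm:main} is false with $\C^2$ in place of $\C^3$.
 \end{enumerate}
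\end{thm}

In section \ref{sec:examples} we show that no target of fixed dimension can work in theorem \ref{thm:main} if one drops smooth
triviality, or if one allows the fibres to be discs.

Two related questions are not decided here. The functions $y$ and $z$ that we construct need not be algebraic on the fibres, and we do not know whether
they can be chosen so. Nor do we exclude embeddings in $\C^2$ with no proper component; for a single surface their existence is
the Forster--Bell--Narasimhan problem (see \cite[Section 6]{ForstnericKutzschebauch}).

\section{Preliminaries}
\label{sec:preliminaries}
We fix our terminology and state the results from complex analysis that we will use.

\subsection{Families of punctured Riemann surfaces}
\label{subsec:families}
Let $B$ be a connected Stein manifold, and let $\bar\pi\colon\Xbar\to B$ be a proper holomorphic submersion whose fibres are
connected Riemann surfaces of genus $g$. Let $S\subset\Xbar$ be the union of the images of $n\geq 1$ pairwise disjoint holomorphic sections.
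We put $X=\Xbar\setminus S$, and we call the restriction
\[
 \pi\colon X\to B
\]
a \emph{family of punctured Riemann surfaces}. Its fibres are denoted by $X_b$. A section of $\cO_{\Xbar}(kS)$ is a holomorphic function on $X$ with poles of order
at most $k$ along $S$; such a function is algebraic on every fibre.

We write $K$ for the vertical cotangent bundle. The symbols $d$, $\partial$ and $\bar\partial$ always denote derivatives \emph{along the fibres} of $\pi$.
A \emph{fibre coordinate} is a local holomorphic function $w$ on $X$ with $dw\neq 0$.

The family is \emph{smoothly trivial} if there are a closed oriented surface $\overline\Sigma$ and a diffeomorphism
$\Xbar\cong B\times\overline\Sigma$ over $B$ which preserves the orientation of the fibres and takes the $n$ sections to constant sections.
In this case $X\cong B\times\Sigma$, where $\Sigma$ is the complement of $n$ points in $\overline\Sigma$. Moreover, the normal bundle of $S$ and the bundle $K|_X$
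are topologically trivial complex line bundles, because the underlying oriented plane bundles are trivial.

The space $T(g,n)$ is diffeomorphic to a Euclidean space, and it is Stein by a theorem of Bers and Ehrenpreis \cite{BersEhrenpreis}. By Ehresmann's
theorem, applied to the pair $(\Xbar,S)$, the universal family is smoothly trivial.

\subsection{Stein manifolds}
We use Cartan's theorem B, by which coherent sheaves on a Stein manifold have no higher cohomology. We also use
the Oka--Grauert principle: a holomorphic vector bundle on a Stein manifold is holomorphically trivial as soon as it is topologically
trivial (see \cite{ForstnericBook} for both).

\begin{lem}
 \label{lem:extension}
 Let $Z$ be an effective divisor on $\Xbar$ which contains no fibre. For all large $k$ the restriction map
 \[
  H^0\pa{\Xbar,\cO(kS)}\to H^0\pa{Z,\cO(kS)|_Z}
 \]
 is surjective.
\end{lem}
\begin{proof}
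The degree $r$ of $Z$ on the fibres is constant. If $kn-r>2g-2$, the line bundle $\cO(kS-Z)$ has vanishing $H^1$ on every fibre.
By Grauert's theorems on direct images \cite[Chapter 10]{GrauertRemmert}, the sheaf $R^1\bar\pi_*\cO(kS-Z)$ vanishes and $\bar\pi_*\cO(kS-Z)$ is coherent.
Theorem B and the Leray spectral sequence give $H^1(\Xbar,\cO(kS-Z))=0$.
\end{proof}

\subsection{Gromov's Oka principle}
Let $\cU\to Y$ be a surjective holomorphic submersion. By a \emph{dominating spray} we mean a holomorphic map
$\sigma\colon\cU\times\C^M\to\cU$ with the following properties, for every $s\in\cU$:
\begin{itemize}
 \item $\sigma(s,0)=s$;
 \item the map $t\mapsto\sigma(s,t)$ takes values in the fibre containing $s$, and as a map to this fibre it is a submersion at $t=0$.
\end{itemize}
We need the following special case of the main theorem of \cite{Gromov}. Detailed proofs are in \cite{ForstnericPrezelj} and \cite[Chapter 6]{ForstnericBook}.

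\begin{thm}[Gromov]
\label{thm:Gromov}
If $Y$ is a Stein manifold and $\cU\to Y$ has a dominating spray, then every continuous section of $\cU\to Y$ is homotopic to a holomorphic section.
\end{thm}

\section{The space $\cU$ and a general criterion}
\label{sec:defU}
We call a section $x$ of $\cO_{\Xbar}(kS)$, with $k\geq 1$, a \emph{finite function} if on every fibre it has a pole of order exactly $k$ at each puncture.

\begin{lem}
 \label{lem:finite}
 A smoothly trivial family admits a finite function.
\end{lem}
\begin{proof}
The bundle $\cO(S)|_S$ is the normal bundle of $S$. It is topologically trivial, and $S$ is Stein, so it is holomorphically trivial. For large $k$,
lemma \ref{lem:extension} extends a nowhere vanishing section of $\cO(kS)|_S$ to a section of $\cO(kS)$.
\end{proof}

From now until the end of subsection \ref{subsec:convex} we consider any family, smoothly trivial or not, with a given finite function $x$.
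The map $(\bar\pi,x)\colon\Xbar\to B\times\Pone$ is holomorphic and proper, and the preimage of $B\times\set{\infty}$ is $S$. Hence
\[
 h=(\pi,x)\colon X\to Y\coloneqq B\times\C
\]
is a proper map onto a Stein manifold. Its fibre over $\eta=(b,c)$ is the zero divisor
\[
 Z_\eta=m_1p_1+\dots+m_rp_r
\]
of $x-c$ on $X_b$, where the points $p_i$ are distinct and $\sum m_i=\nu\coloneqq kn$.

Let $w_i$ be a fibre coordinate vanishing at $p_i$. By the Weierstrass preparation theorem, $\cO_{X,p_i}$ is a free
$\cO_{Y,\eta}$-module with basis $1,w_i,\dots,w_i^{m_i-1}$. Therefore $h_*\cO_X$ is the sheaf of sections of a holomorphic vector bundle
$\cA\to Y$ of rank $\nu$. It is a bundle of algebras, with fibres
\[
 \cA_\eta=\cO(Z_\eta)\cong\prod_{i=1}^r\C[w_i]/(w_i^{m_i}).
\]
Holomorphic maps $X\to\C^q$ are the same as holomorphic sections of $\cA^q=\cA\otimes\C^q$.

To recognise embeddings among these sections we use divided differences. The diagonal $\Delta$ is a smooth hypersurface
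in the manifold $X\times_BX$. Let $\cL$ be the line bundle whose sheaf of sections is the ideal sheaf of $\Delta$. For a holomorphic function
$f$ on an open subset of $X$, the function $(p,p')\mapsto f(p)-f(p')$ lies in this ideal, and so defines a local section $\delta f$ of $\cL$.

Away from $\Delta$ the bundle $\cL$ is canonically trivial, and $\delta f(p,p')=f(p)-f(p')$. Near a point of $\Delta$, a fibre coordinate $w$ gives a
frame $\delta w$ of $\cL$, and
\[
 \delta f=\frac{f(p)-f(p')}{w(p)-w(p')}\,\delta w .
\]
In particular $\cL|_\Delta=K$ and $\delta f(p,p)=df(p)$.

Let $\cD\subset X\times_BX$ be the zero set of $\delta x$, and let $\rho\colon\cD\to Y$ be the map $(p,p')\mapsto h(p)$. The fibre $\cD_\eta$
consists of the pairs $(p_i,p_j)$ with $i\neq j$ and of the pairs $(p_i,p_i)$ with $m_i\geq 2$. It has at most $\nu^2$ points. The map
$\rho$ is proper, because $h$ is proper and $\cD$ is closed in $X\times_YX$.

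For $\xi\in\cD_\eta$, the value $\delta f(\xi)$ depends only on the class of $f$ in $\cA_\eta$. We obtain a map of vector bundles over $\cD$
\[
 \delta\colon\rho^*\cA\to\cL|_{\cD}.
\]
This map is continuous: a local frame of $\cA$ consists of holomorphic functions $f$, and each $\delta f$ is a continuous section of $\cL$.
We apply $\delta$ to elements of $\cA^q$ componentwise, and define
\[
 \cU=\bigcup_{\eta\in Y}\set{s\in\cA^q_\eta\;|\;\delta s(\xi)\neq 0\ \text{ for all }\xi\in\cD_\eta}.
\]
Thus $\cU_\eta$ is the space of embeddings of the finite scheme $Z_\eta$ in $\C^q$. Since $\delta$ is continuous and $\rho$ is proper, $\cU$ is open in $\cA^q$.
Its fibres are non-empty, so $\cU\to Y$ is a surjective holomorphic submersion.

\begin{lem}
 \label{lem:sections}
 A holomorphic map $G\colon X\to\C^q$ is a section of $\cU$ if and only if $(h,G)\colon X\to Y\times\C^q$ is a proper holomorphic embedding.
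\end{lem}
\begin{proof}
The map $(h,G)$ is always proper, because $h$ is. It is injective if and only if $\delta G\neq0$ on $\cD\setminus\Delta$. The differential of $h$ has a
kernel only at the points where $dx=0$, and there the kernel is the vertical tangent line. So $(h,G)$ is an immersion if and only if
$\delta G\neq 0$ on $\cD\cap\Delta$.
\end{proof}

We will deduce theorem \ref{thm:main} from the following criterion. For a smooth map $e\colon X\to\C^q$, the inequality
$\abs{\bar\partial e}<\abs{\partial e}$ means $\abs{\partial e/\partial\bar w}<\abs{\partial e/\partial w}$ in the Euclidean norm, where $w$ is any fibre coordinate.

\begin{thm}
 \label{thm:criterion}
 Let $x$ be a finite function on a family $\pi\colon X\to B$, and let $q\geq 2$. Suppose that there is a smooth map $e\colon X\to\C^q$ such that
 \begin{itemize}
  \item $e$ is injective on every fibre of $(\pi,x)$;
  \item $\abs{\bar\partial e}<\abs{\partial e}$ at all points where $dx=0$.
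 \end{itemize}
 Then there is a holomorphic map $G\colon X\to\C^q$ such that $(\pi,x,G)$ is a proper holomorphic embedding of $X$ in $B\times\C^{q+1}$.
\end{thm}

The hypothesis is also necessary, since one can take $e=G$.

\section{Complete vertical vector fields}
\label{sec:spray}
In this section we construct a spray on $\cU$ from shears of $\C^q$. The use of flows of complete vector fields for this purpose is due to
Gromov \cite{Gromov}; for configuration spaces of distinct points see also Kutzschebauch and Ramos-Peon \cite{KutzschebauchRamos}.

Let $\ell$ be a linear form on $\C^q$, let $v\in\ker\ell$, and let $a\geq 0$ be an integer. For $s\in\cA_\eta^q$ we have an element $\ell(s)$ of
the algebra $\cA_\eta$, and we can define
\[
 \varphi_t^{\ell,v,a}(s)=s+t\,\ell(s)^a\otimes v,\qquad t\in\C .
\]
This is a holomorphic flow on $\cA^q$, tangent to the fibres over $Y$. If we regard $s$ as a map $Z_\eta\to\C^q$, the flow composes $s$ with the
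automorphism $u\mapsto u+t\ell(u)^av$ of $\C^q$. Hence it preserves $\cU$.

\begin{lem}
 \label{lem:spray}
 For $q\geq 2$ the submersion $\cU\to Y$ has a dominating spray.
\end{lem}
\begin{proof}
For $1\leq j\leq (q-1)\nu^2+2$ consider the linear form
\[
 \ell_j(u)=u_1+ju_2+\dots+j^{q-1}u_q.
\]
Take the finitely many flows $\varphi^{\ell_j,v,a}$, where $v$ runs through a basis of $\ker\ell_j$ and $0\leq a\leq\nu-1$. Composing them in some order,
with independent times, gives a holomorphic map $\sigma\colon\cU\times\C^M\to\cU$ over $Y$, with $\sigma(s,0)=s$. We have to check that, for every $s\in\cU_\eta$, the
vectors $\ell_j(s)^a\otimes v$ span $\cA^q_\eta$.

For each $\xi\in\cD_\eta$ we have $\delta s(\xi)\neq 0$. So $\ell_j(\delta s(\xi))$ is a non-zero polynomial in $j$ of degree at most $q-1$.
As $\cD_\eta$ has at most $\nu^2$ points, there are two indices $j'\neq j''$ for which none of these polynomials vanishes.

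Let $f$ be one of the elements $\ell_{j'}(s)$ and $\ell_{j''}(s)$. The values $f(p_i)$ are distinct, and $df(p_i)\neq0$ whenever $m_i\geq 2$. The minimal polynomial
of $f\in\cA_\eta$ is therefore $\prod_i(T-f(p_i))^{m_i}$, which has degree $\nu$. Hence $1,f,\dots,f^{\nu-1}$ is a basis of $\cA_\eta$.

It follows that the span of our vectors contains $\cA_\eta\otimes(\ker\ell_{j'}+\ker\ell_{j''})$. Since $q\geq 2$, the two forms are not proportional,
and their kernels span $\C^q$.
\end{proof}

\section{Embedding in $\C^3$}
There are two steps left. First we prove theorem \ref{thm:criterion}: from the smooth map $e$ we produce an open subset
$\cC\subset\cU$ with non-empty convex fibres. Such a set has a continuous section $s_0$, and theorem \ref{thm:Gromov} deforms $s_0$, inside the larger space $\cU$, to a
holomorphic section $G$:
\[
 \begin{tikzcd}[column sep=5em,row sep=3em]
  \cC\ar[r,hook] & \cU\ar[r,hook] & \cA^q\ar[dl]\\
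  & Y\ar[ul,dashed,"s_0"]\ar[u,dashed,"G"] &
 \end{tikzcd}
\]
Then we find a map $e$, with $q=2$, for every smoothly trivial family.

\subsection{The convex subset $\cC$.}
\label{subsec:convex}
Let $e$ be as in theorem \ref{thm:criterion}. Restricting $e$ to the fibres of $h$ does not give a continuous section of $\cA^q$, because the
difference quotients of a non-holomorphic map have no limit when two points collide. However, the second hypothesis on $e$ keeps these quotients in a
half-space, and this is all we need.

Define a section $\varepsilon$ of $\cL\otimes\C^q$ over $\cD$, in general discontinuous, by
\[
 \varepsilon(p,p')=e(p)-e(p')\quad\text{for }p\neq p',\qquad\qquad \varepsilon(p,p)=\partial e(p).
\]

\begin{lem}
 \label{lem:functional}
 There is a continuous section $\lambda$ of the dual bundle of $(\cL\otimes\C^q)|_{\cD}$ such that $\re\lambda(\varepsilon)>0$ at every point of $\cD$.
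\end{lem}
\begin{proof}
The condition is convex in $\lambda$. Using a partition of unity on $\cD$, it is enough to construct $\lambda$ in a neighbourhood of each point.
We write $\langle\cdot,\cdot\rangle$ for the Hermitian product of $\C^q$, linear in the first variable.

On the open subset $\cD\setminus\Delta$ the section $\varepsilon$ is continuous, and it has no zeros by the first hypothesis. There we take $\lambda=\langle\,\cdot\,,\varepsilon\rangle$.

Now let $(p_0,p_0)\in\cD\cap\Delta$. Choose a fibre coordinate $w$ such that $(\pi,w)$ identifies a neighbourhood of $p_0$ with the product of an open subset of $B$ and a disc.
Trivialise $\cL$ by $\delta w$, and put
\[
 \alpha=\frac{\partial e}{\partial w}(p_0),\qquad\beta=\frac{\partial e}{\partial\bar w}(p_0).
\]
By the second hypothesis $\abs{\beta}<\abs{\alpha}$. Let $p\neq p'$ be two points of one fibre of $\pi$, and put $\zeta=w(p)-w(p')$. Integrating the derivative of $e$
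along the segment from $p'$ to $p$ gives
\[
 \varepsilon(p,p')=\frac{e(p)-e(p')}{\zeta}=\alpha+\frac{\bar\zeta}{\zeta}\,\beta+o(1)\qquad\text{as }p,p'\to p_0 .
\]
On the diagonal we have $\varepsilon(p,p)=\alpha+o(1)$. In both cases
\[
 \re\langle\varepsilon,\alpha\rangle\geq\abs{\alpha}^2-\abs{\alpha}\abs{\beta}+o(1),
\]
and the right hand side is positive near $(p_0,p_0)$. So we can take $\lambda=\langle\,\cdot\,,\alpha\rangle$.
\end{proof}

Fix such a $\lambda$ and define
\[
 \cC=\bigcup_{\eta\in Y}\set{s\in\cA^q_\eta\;|\;\re\lambda\pa{\delta s(\xi)}>0\ \text{ for all }\xi\in\cD_\eta}\ \subset\ \cU.
\]
Only the continuous objects $\lambda$ and $\delta$ occur in this definition.

\begin{lem}
 \label{lem:convex}
 The set $\cC$ is open in $\cA^q$, and its fibres over $Y$ are convex and non-empty.
\end{lem}
\begin{proof}
Each fibre is defined by strict real linear inequalities, so it is convex.

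Let $s_j\in\cA^q_{\eta_j}$ be a sequence outside $\cC$, converging to $s\in\cA^q_\eta$. Choose $\xi_j\in\cD_{\eta_j}$ with $\re\lambda(\delta s_j(\xi_j))\leq 0$.
Since $\rho$ is proper, a subsequence of $(\xi_j)$ converges to some $\xi\in\cD_\eta$. By continuity $\re\lambda(\delta s(\xi))\leq 0$, so
$s\notin\cC$. Hence $\cC$ is open.

Finally let $\eta\in Y$, with $Z_\eta=\sum m_ip_i$ and fibre coordinates $w_i$ as in section \ref{sec:defU}. Consider the element
\[
 s=\pa{e(p_i)+\frac{\partial e}{\partial w_i}(p_i)\,w_i}_{1\leq i\leq r}\ \in\ \prod_{i=1}^r\pa{\C[w_i]/(w_i^{m_i})}\otimes\C^q=\cA_\eta^q.
\]
Then $\delta s=\varepsilon$ at all points of $\cD_\eta$, so $s\in\cC$ by lemma \ref{lem:functional}.
\end{proof}

By lemma \ref{lem:convex}, every point of $Y$ has a neighbourhood over which $\cA^q$ has a continuous section with values in $\cC$. A partition of unity combines
these into a global continuous section $s_0$, which still takes values in $\cC\subset\cU$ by convexity. By lemma \ref{lem:spray} and theorem \ref{thm:Gromov}, the submersion
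$\cU\to Y$ has a holomorphic section $G$. By lemma \ref{lem:sections}, the map $(\pi,x,G)$ is a proper holomorphic embedding. This proves theorem \ref{thm:criterion}.

\subsection{The smooth model.}
Suppose now that the family is smoothly trivial, so that $X\cong B\times\Sigma$. We will use one and the same map $e$ for all fibres.

\begin{lem}
 \label{lem:model}
 There is an injective smooth map $(e_1,e_2)\colon\Sigma\to\C\times\R$ such that $e_1\colon\Sigma\to\C$ is an orientation-preserving immersion.
\end{lem}
\begin{proof}
The surface $\Sigma$ is diffeomorphic to the interior of an orientable surface obtained from a closed disc by attaching $2g+n-1$ bands.
Embed the disc in $\C$, preserving the orientation. For each band, join its two attaching intervals by an embedded arc in the exterior of the disc, in such a way that these arcs
meet only in finitely many transverse double points. Mapping the bands to thin strips along the arcs, we obtain an orientation-preserving immersion $e_1$.

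The map $e_1$ fails to be injective only over finitely many disjoint squares, over each of which two strips cross. Let $e_2$ be a smooth real function which,
over each square, is equal to $0$ on one strip and to $1$ on the other.
\end{proof}

Let $e\colon X\to\C^2$ be the composition of the projection $X\to\Sigma$ with $(e_1,e_2)$. It is injective on every fibre of $\pi$.
For a smooth complex valued function $f$ of a fibre coordinate $w$, the quantity $\abs{\partial f/\partial w}^2-\abs{\partial f/\partial\bar w}^2$ is the real Jacobian determinant of $f$.
This is positive for $e_1$ and zero for $e_2$, whatever the complex structure of the fibre is. Therefore
\[
 \abs{\bar\partial e}<\abs{\partial e}
\]
at every point of $X$.

Choose a finite function $x$ by lemma \ref{lem:finite}; it is proper and algebraic on every fibre. The map $e$ satisfies both hypotheses of theorem \ref{thm:criterion} with $q=2$.
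We obtain a holomorphic map $G=(y,z)$ such that $(\pi,x,y,z)$ is a proper holomorphic embedding, and theorem \ref{thm:main} is proved.

\subsection{Two equations.}
Corollary \ref{cor:equations} follows from Serre's construction of vector bundles of rank two. Embed $X=V(g,n)$ in the contractible Stein manifold
$W=T(g,n)\times\C^3$ as above. Let $\cI$ be its ideal sheaf and $\mathcal{N}$ its normal bundle. The exact sequence
\[
 0\to K^{-1}|_X\to\cO_X^3\to\mathcal{N}\to 0
\]
gives $\det\mathcal{N}\cong K|_X$. This bundle is topologically trivial, and hence holomorphically trivial, as $X$ is Stein.

We have $\mathcal{E}xt^1(\cI,\cO_W)\cong\det\mathcal{N}$, and by theorem B the group $\operatorname{Ext}^1(\cI,\cO_W)$ is the space of global sections of this sheaf.
A nowhere vanishing section of $\det\mathcal{N}$ thus defines an extension
\[
 0\to\cO_W\to\mathcal{E}\to\cI\to 0 .
\]
Its class generates $\mathcal{E}xt^1(\cI,\cO_W)$ at every point, so by Serre's lemma $\mathcal{E}$ is locally free of rank two (see \cite[Chapter I, \S5.1]{OSS}).
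Since $W$ is contractible and Stein, $\mathcal{E}\cong\cO_W^2$. Hence $\cI$ is generated by two global functions.

\section{Maps to $\C^2$}
This section contains the proof of theorem \ref{thm:plane}.

\subsection{Algebraic immersions.}
Let the family be smoothly trivial, and let $x$ be a finite function with poles of order $k$. Let $R$ be the zero divisor of $dx$, regarded as a section
of $K((k+1)S)$ on $\Xbar$. It is disjoint from $S$ and contains no fibre, so $R$ lies in $X$ and is finite over $B$. We look for
a function $y$, algebraic on the fibres, such that $dy$ has no zeros on $R$.

The manifold $X$ is Stein by theorem \ref{thm:main}, and $K|_X$ is topologically trivial. So there is a nowhere vanishing holomorphic section $\theta$ of $K|_X$.

Consider the map of sheaves $\cO_X\to K|_R$ given by $f\mapsto df|_R$. It is linear over $\cO_B$. It is surjective, because a vertical $1$-form can locally be integrated along the
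fibres. By the Leibniz rule it vanishes on the square of the ideal of $R$. Since $R\to B$ is finite, we obtain a surjection of coherent sheaves on $B$
\[
 \pi_*\cO_{2R}\to\pi_*\pa{K|_R}.
\]
By theorem B it is surjective on global sections, so there is $y_0\in H^0(2R,\cO_{2R})$ with $dy_0=\theta|_R$. By lemma \ref{lem:extension}, applied to $Z=2R$, we can extend $y_0$
to a section $y$ of $\cO_{\Xbar}(k'S)$ for some large $k'$.

The forms $dx$ and $dy$ have no common zeros on $X$. So $(x,y)$ is an algebraic immersion on every fibre, and it is proper because $x$ is. This proves part (1).

\subsection{The obstruction to embeddings.}
A smooth plane curve $f(x,y)=0$ carries the nowhere vanishing vector field
\[
 \frac{\partial f}{\partial y}\cdot\frac{\partial}{\partial x}-\frac{\partial f}{\partial x}\cdot\frac{\partial}{\partial y},
\]
which is dual to the $1$-form $dx/(\partial f/\partial y)$. This is classical; see \cite[Section 4]{Bianchi} for the construction in families. It is the usual obstruction to
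\emph{algebraic} embeddings of an affine curve in the plane. By Picard's theorem, the well-known reason why the method of \cite{EliashbergGromov} fails for $q=1$, the obstruction persists
when only the first coordinate is algebraic.

\begin{lem}
 \label{lem:Picard}
 Let $C$ be the complement of finitely many points in a compact Riemann surface $\overline C$. Suppose that $(x,y)\colon C\to\C^2$ is an injective holomorphic immersion and that $x$ is proper.
 Then there is a meromorphic $1$-form on $\overline C$ with neither zeros nor poles on $C$.
\end{lem}
\begin{proof}
Being proper, $x$ has a pole at every puncture; let $\nu$ be its degree. Define
\[
 f(c,T)=\prod_{x(p)=c}\pa{T-y(p)},\qquad u=\frac{\partial f}{\partial T}(x,y),
\]
where the points in the product are counted with multiplicity. The coefficients of $f$ are entire functions of $c$, so $u$ is holomorphic on $C$.

Near a point where $x-c=w^m$ in a local coordinate $w$, injectivity shows that $u$ is a unit times
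\[
 \prod_{\omega^m=1,\ \omega\neq1}\pa{y(w)-y(\omega w)}.
\]
If $m\geq 2$ then $y'(0)\neq 0$, so in all cases $u$ vanishes to order exactly $m-1$. Hence $dx/u$ is a holomorphic $1$-form without zeros on $C$.
We will correct it by a unit, in order to make it meromorphic at the punctures.

The entire function $\Pi(c)=\prod_{x(p)=c}u(p)$ vanishes only at the finitely many critical values of $x$. So $\Pi=P\exp(\psi)$ for a polynomial $P$ and an entire function $\psi$.
Put
\[
 u_0=u\cdot\exp\pa{-\psi(x)/\nu},\qquad\text{so that}\qquad u_0^\nu=P(x)\cdot\frac{u^\nu}{\Pi(x)}.
\]

Let $\mu$ be a common multiple of the pole orders of $x$. For $t$ in a small punctured disc, the fibre of $x$ over $t^{-\mu}$ consists of $\nu$ distinct points $p_1(t),\dots,p_\nu(t)$, which
depend holomorphically on $t$. The values $y_i(t)=y(p_i(t))$ are pairwise distinct. For distinct indices $i,j,l$ the quotient
\[
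 \frac{y_i-y_j}{y_i-y_l}
\]
omits $0$, $1$ and $\infty$, so it is meromorphic at $t=0$ by the big Picard theorem. Up to sign, any quotient of two differences of the $y_i$ is a product of at most two such quotients, and
is meromorphic as well.

Now $u(p_i)=\prod_{j\neq i}(y_i-y_j)$. Hence $u(p_i)^\nu$ and $\Pi(t^{-\mu})$ are both products of $\nu(\nu-1)$ differences, and their quotient is meromorphic at $t=0$. It follows that $u_0$ grows at most
like a power of $\abs{x}$ at each puncture. So $u_0$ is meromorphic on $\overline C$, and $dx/u_0$ is the required form.
\end{proof}

Fix $\overline C$ of genus $g\geq 2$. If $\overline C\setminus\set{p_1,\dots,p_n}$ has an embedding as in lemma \ref{lem:Picard}, then $\sum a_ip_i$ is a canonical divisor
for some integers $a_i$ with sum $2g-2$.

For each such vector of integers some $a_i$ is non-zero, so the holomorphic map
\[
 \overline C^{\,n}\to\operatorname{Pic}^{2g-2}(\overline C),\qquad (p_1,\dots,p_n)\mapsto\sum a_ip_i,
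\]
is not constant. The preimage of the canonical class is therefore a proper analytic subset of $\overline C^{\,n}$. By Baire's theorem there are $n$-tuples of distinct points outside
all of these countably many subsets. The corresponding fibres of $V(g,n)$ have no embedding in $\C^2$ with proper first component, and part (2) follows.

\section{Two examples}
\label{sec:examples}
In both of the following families the least possible dimension of the target grows with the dimension $m$ of the base.

\subsection{A family which is not smoothly trivial.}
Let
\[
 Q=\set{\zeta\in\C^{m+1}\;|\;\zeta_0^2+\dots+\zeta_m^2=1},
\]
and let $B=Q/\pm1$, which is a Stein manifold. Let $X$ be the quotient of $Q\times\C^*$ by the involution $(\zeta,w)\mapsto(-\zeta,-w)$. Then $X\to B$ is a
family of twice punctured spheres. It even has a nowhere vanishing vertical vector field, namely $w\,\partial/\partial w$.

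Suppose that $F\colon X\to\C^N$ is continuous and injective on every fibre. The map
\[
 \zeta\mapsto F[\zeta,1]-F[\zeta,-1]
\]
is odd and has no zeros on the real sphere $S^m\subset Q$. By the Borsuk--Ulam theorem, $2N\geq m+1$.

\subsection{A family of discs.}
Let $X$ be the unit ball in $\C^m\times\C$, with coordinates $(b,w)$, and let $\pi$ be the projection onto the unit ball $B\subset\C^m$. Both manifolds are Stein, and $\pi$ is a trivial
smooth bundle of discs.

Suppose that $(\pi,F)\colon X\to B\times\C^N$ is a proper holomorphic map, with $N\leq m$.Let $H$ be the level set of $F$ through the point $(0,\frac34)$. All its irreducible components have positive dimension. The set
\[
 H'=H\cap\set{\re w\geq\tfrac12}
\]
is closed in $X$ and lies over a compact subset of $B$, so it is compact by properness. The maximum of $\re w$ on $H'$ is at least $\frac34$, and it is also the maximum of $\re w$ on $H$.
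By the maximum principle, $w$ is constant on an irreducible component of $H$ through a maximum point. This component lies in $H'$, so it is a compact analytic subset of $X$ of
positive dimension, which is impossible. Hence a proper map $(\pi,F)$ requires $N\geq m+1$.

\end{document}
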